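# RATES OF ASYMPTOTIC OPTIMALITY FOR MISSPECIFIED KRIGING ON A BOUNDED DOMAIN

Claude

*Autonomous unpublished manuscript*

Stein [*Ann. Appl. Probab.* **9** (1999) 242–273] obtained rates at which kriging with an incorrect spectral density approaches optimality, for observations on an infinite lattice and, in certain cases, on an interval. This article obtains such rates for scattered observations on a bounded Lipschitz domain of any dimension. The lattice rates persist for predictands in the interior. Uniformly over all predictands they fail in general, because of an edge effect whose order is determined. For a Matérn field with an incorrect range in dimension $d\ge2$, and $n$ quasi-uniform sites in a cube or a smooth domain, the loss of efficiency and the relative error of the reported variance both have exact order $n^{-1/d}$, whatever the smoothness. The smallest relative error attainable by any design has exact order $n^{-1/(d-1)}$.

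**1. Introduction.** Kriging is nearly always carried out with a covariance function that is not the true one. The main justification for this practice is due to Stein [15, 16, 18]. He showed that if the working spectral density is correct at high frequencies, then under mild conditions the predictors and their reported variances are asymptotically correct as the observations fill a bounded region. The convergence is uniform over all linear predictands. Kirchner and Bolin [6] later gave necessary and sufficient conditions for this property.

Much less is known about the speed of convergence. Stein [17] gave explicit bounds on $[0,1]$ for the spectral densities $(\theta^2+\omega^2)^{-p}$, with $p$ an integer. In [19] (see also [20], Section 3.8) he treated the infinite lattice in $\mathbb R^d$ and, under further conditions, a finite interval. Li [7] derived an explicit rate for Bayesian prediction of the one-dimensional Ornstein–Uhlenbeck process. The bounds in [21, 22] allow scattered sites, but they concern the order of the prediction error and not its ratio to the optimal error. We know of no rates for the uniform convergence in its original setting, a bounded region of $\mathbb R^d$, when $d\ge2$. This article supplies them.

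Let $Z$ be a real, mean-zero, weakly stationary random field on $\mathbb R^d$. Let $D$ be a bounded Lipschitz domain and $X\subset\bar D$ a design of $n$ points, with fill distance
$$h=\sup_{x\in D}\operatorname{dist}(x,X).$$
A family of designs is *quasi-uniform* if distinct points of each design are at least a fixed multiple of $h$ apart. In that case $h\asymp n^{-1/d}$.

Write $\langle\omega\rangle=(1+|\omega|^2)^{1/2}$ and fix a real number $s>d/2$. Let $f$ be a smooth, even reference density such that
$$f(\omega)\ge c\langle\omega\rangle^{-2s},\qquad |\partial^\beta f(\omega)|\le C_\beta\langle\omega\rangle^{-2s-|\beta|}\quad\forall\,\beta. \tag{1}$$
The main example is the Matérn density of smoothness $s-d/2$,
$$f(\omega)=\sigma(\theta^2+|\omega|^2)^{-s},\qquad\sigma,\theta>0. \tag{2}$$
The true spectral density $f_0$ and the working density $f_1$ need not be smooth. We assume that, for some $\gamma>0$ and $M\ge1$,
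$$f_i/f\ge M^{-1},\qquad |f_i(\omega)/f(\omega)-1|\le M\langle\omega\rangle^{-\gamma},\qquad i=0,1. \tag{3}$$

For a closed set $F\subset\bar D$, a *predictand on $F$* is an element of the closed linear span of $\{Z(x):x\in F\}$. Let $e_i$ be the error of its best linear predictor from $\{Z(x):x\in X\}$, computed under $f_i$, and let $E_i$ denote expectation under $f_i$. We study
$$a(X,F)=\sup\left|\frac{E_1e_1^2}{E_0e_1^2}-1\right|,\qquad b(X,F)=\sup\left(\frac{E_0e_1^2}{E_0e_0^2}-1\right),$$
where the suprema are over all predictands on $F$ with $E_0e_0^2>0$. Thus $a$ is the relative error of the reported variance and $b$ is the loss of efficiency. For $0<h\le1/2$ put
$$\Phi_\alpha(h,t)=\begin{cases}h^{\min(t,\alpha)},&\text{if }t\ne\alpha,\\ h^\alpha\log(1/h),&\text{if }t=\alpha.\end{cases}$$
Stein's rates on the lattice $h\mathbb Z^d$ are $\Phi_{2s}(h,\gamma)$ for $a$ and $\Phi_{2s}(h,2\gamma)$ for $b$.

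Section 2 reduces the problem to bounding the low-frequency part of a kriging error. Theorem 1 in Section 3 proves the lattice rates for arbitrary designs when $F\subset D$. Theorem 2 in Section 4 shows that for $F=\bar D$ the same bounds hold with $2s$ replaced by $1$. Theorems 3 and 4 in Section 5 give lower bounds, which show that this replacement is necessary. Theorem 5 in Section 6 identifies the best rate for $a(X,\bar D)$ over all designs. For $d\ge2$ it is $n^{-\min\{\gamma/d,\,1/(d-1)\}}$. Section 7 treats an incorrect or estimated Matérn range. Appendix A collects the analytic lemmas.

REMARK. Stein's lattice results require only $f_0\asymp\langle\omega\rangle^{-2s}$, which is weaker than (1) and (3). Our upper bounds hold for every $f$ satisfying (1) and every bounded Lipschitz domain. The lower bounds for the edge effect are proved for the density (2), when some piece of $\partial D$ is smooth. We do not prove that the logarithm in $\Phi_\alpha$ is necessary.

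Boundary effects have also been studied for kernel interpolation of a fixed smooth function. See Johnson [4] for saturation of the convergence order, Schaback [13] and Karvonen, Santin and Wenzel [5] for improved orders, and Rieger and Zwicknagl [11] for oversampling near the boundary.

Throughout, $c$ and $C$ are positive constants that do not depend on the design or the predictand.

**2. Low frequencies.** This section expresses $a$ and $b$ in terms of the spectrum of the kriging error, following the approach of Stein [19].

Let $\hat\mu(\omega)=\mu(e^{-i\omega\cdot x})$, and let $H^t$ be the real Sobolev space with norm
$$\|u\|_t^2=(2\pi)^{-d}\int\langle\omega\rangle^{2t}|\hat u|^2\,d\omega.$$
We write $\mu(u)$ for the pairing of $H^{-t}$ with $H^t$, and $\operatorname{Op}(m)$ for the Fourier multiplier with symbol $m$. For a spectral density $g$ put
$$(\mu,\nu)_g=\int\hat\mu\,\overline{\hat\nu}\,g\,d\omega,\qquad(\mu,\nu)=(\mu,\nu)_f,\qquad\|\mu\|^2=(\mu,\mu)\asymp\|\mu\|_{-s}^2.$$

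Let $\mathcal H(F)$ be the closed span in $H^{-s}$ of the point masses $\delta_x$, $x\in F$. Let $P_F$ be the projection onto it that is orthogonal for $(\cdot,\cdot)$. The map $\delta_x\mapsto Z(x)$ identifies $\mathcal H(F)$ with the predictands on $F$. The space $\mathcal H(F)$ contains every integrable function supported in $F$. Its elements are supported in $F$, and they annihilate every $u\in H^s$ that vanishes on $F$.

The operator $K=(2\pi)^d\operatorname{Op}(f)$ is an isomorphism from $H^t$ to $H^{t+2s}$, and $(\mu,\nu)=\nu(K\mu)$. The kriging error of $\mu$ under $f$ is $e=\mu-P_X\mu$. In particular, $Ke$ vanishes on $X$. For $R\ge1$ and $t>0$ define
$$\Theta_R(X,F)=\sup\frac{\int_{|\omega|\le R}|\hat e|^2f\,d\omega}{\|e\|^2},\qquad\Lambda_t(X,F)=\sup\frac{\|e\|_{-s-t/2}^2}{\|e\|^2},$$
where the suprema are over $\mu\in\mathcal H(F)$ with $e\ne0$. We have $\Theta_R\le1$, and a dyadic decomposition gives
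$$\Lambda_t\le C\sum_{j\ge0}2^{-jt}\,\Theta_{2^j}. \tag{4}$$
Hence a bound $\Theta_R\le C(hR)^\alpha$ implies $\Lambda_t\le C\Phi_\alpha(h,t)$.

PROPOSITION 1. *We have $a(X,F)\le C\Lambda_\gamma(X,F)$ and $b(X,F)\le C\Lambda_{2\gamma}(X,F)$. If in addition*
$$f_1-f_0\text{ has constant sign and }|f_1-f_0|\ge c\langle\omega\rangle^{-\gamma}f, \tag{5}$$
*then $a(X,F)\asymp\Lambda_\gamma(X,F)$.*

PROOF. Let $g,g'\in\{f,f_0,f_1\}$, and let $e_g,e_{g'}$ be the corresponding errors for one predictand. The three norms are equivalent, so $\|e_g\|\asymp\|e\|$. The difference $\Delta=e_{g'}-e_g$ lies in $\mathcal H(X)$. Hence
$$(\Delta,\Delta)_{g'}=-(e_g,\Delta)_{g'}=\int\hat e_g\,\overline{\hat\Delta}\,(g-g')\,d\omega. \tag{6}$$
By (3) and the Cauchy–Schwarz inequality,
$$\|e_{g'}-e_g\|\le C\|e_g\|_{-s-\gamma}. \tag{7}$$
Taking $g=f$ gives
$$E_0e_1^2-E_0e_0^2=E_0(e_1-e_0)^2\le C\|e\|_{-s-\gamma}^2,$$
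which is the bound for $b$.

Applying (7) in both directions gives $\|e_1\|_{-s-\gamma/2}\asymp\|e\|_{-s-\gamma/2}$. Both assertions about $a$ now follow from $E_1e_1^2-E_0e_1^2=\int|\hat e_1|^2(f_1-f_0)\,d\omega$. □

To bound $\Theta_R$ we test $e$ against the function $\varphi$ given by $\hat\varphi=\hat e\,1_{\{|\omega|\le R\}}$. It satisfies
$$(e,\varphi)=\|\varphi\|^2=\int_{|\omega|\le R}|\hat e|^2f\,d\omega,\qquad\|\varphi\|_{-s+t}\le CR^t\|\varphi\|\quad(t\ge0). \tag{8}$$

**3. Interior predictands.** We first show that neither the boundary nor the irregularity of the design affects the lattice bounds away from $\partial D$. The proof uses nested cutoffs, as in the interior estimates of Nitsche and Schatz [9] for finite elements.

THEOREM 1. *Let $F$ be a compact subset of $D$. For every design with $h\le1/2$ and every $R\ge1$,*
$$\Theta_R(X,F)\le C(hR)^{2s}.$$
*Consequently, $a(X,F)\le C\Phi_{2s}(h,\gamma)$ and $b(X,F)\le C\Phi_{2s}(h,2\gamma)$.*

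PROOF. Since $\Theta_R\le1$, we may suppose that $h$ is small. Let $\varphi\in L^2$, $L=K^{-1}$ and $v=K(\varphi-P_X\varphi)$. Then $v$ vanishes on $X$ and $\|v\|_s\le C\|\varphi\|_0$.

Take $\chi,\tilde\chi\in C_c^\infty(D)$ with $\tilde\chi=1$ near $\operatorname{supp}\chi$. Both $\chi v$ and $\tilde\chi v$ vanish on $X$. Lemma A.2 (see Appendix A) and interpolation between $H^0$ and $H^s$ give
$$\|\chi v\|_0\le Ch^s\|\chi v\|_s,\qquad\|\tilde\chi v\|_{s-1}\le\|\tilde\chi v\|_{s-1/2}\le Ch^{1/2}\|\tilde\chi v\|_s. \tag{9}$$
Since $P_X\varphi$ annihilates $\chi^2v$, we have $(Lv)(\chi^2v)=\int\varphi\chi^2v$. Put
$$B=[\chi,[\chi,L]]=\chi^2L-2\chi L\chi+L\chi^2.$$
Then
$$c\|\chi v\|_s^2\le(L\chi v)(\chi v)=\int\varphi\chi^2v-\tfrac12(Bv)(v).$$
We also have $B=\tilde\chi B\tilde\chi+\chi^2L(1-\tilde\chi)+(1-\tilde\chi)L\chi^2$. Lemma A.1 therefore yields
$$|(Bv)(v)|\le C\|\tilde\chi v\|_{s-1}^2+C\|\chi v\|_0\|v\|_s.$$
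Combining these inequalities with (9), we obtain
$$\|\chi v\|_s\le Ch^s\|\varphi\|_0+Ch^{1/2}\|\tilde\chi v\|_s.$$
Apply this $\lceil2s\rceil$ times along a fixed nested family of cutoffs, and bound the last term by $C\|v\|_s$. The result is
$$\|\chi v\|_s\le Ch^s\|\varphi\|_0. \tag{10}$$

Now choose $\chi=1$ on $F$. For $\mu\in\mathcal H(F)$ and $e=\mu-P_X\mu$,
$$(e,\varphi)=(\mu,\varphi-P_X\varphi)=\mu(v)=\mu(\chi v)=e(\chi v).$$
Hence $|(e,\varphi)|\le Ch^s\|e\|\|\varphi\|_0$ by (10). The bound for $\Theta_R$ follows from (8), and the other two follow from (4) and Proposition 1. □

**4. Arbitrary predictands.** We now take $F=\bar D$. The projection $P_{\bar D}\varphi$ of a smooth function is generally singular at $\partial D$, and the next proposition measures this singularity. Comparing a minimizer with its local translates is an idea of Savaré [12], applied to the fractional Laplacian in [1].

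Write $D_\delta=\{x\in D:\operatorname{dist}(x,\partial D)>\delta\}$ and
$$N(\varphi)=\big(\|\varphi\|_{-s}\|\varphi\|_{1-s}\big)^{1/2}.$$

PROPOSITION 2. *There is a $\delta_0\in(0,1]$ with the following property. Let $\varphi\in L^2\cap H^{1-s}$, $\mu=P_{\bar D}\varphi$ and $0<\delta\le\delta_0$. Then there exists $\mu_\delta\in C_c^\infty(D_\delta)$ such that*
$$\|\mu-\mu_\delta\|\le C\delta^{1/2}N(\varphi), \tag{11}$$
$$\|\mu_\delta\|_0\le C\delta^{1/2-s}N(\varphi), \tag{12}$$
*and, for $\delta\le\rho\le\operatorname{diam}D$,*
$$\|\mu_\delta\|_{L^2(D_\rho)}\le C\rho^{1/2-s}N(\varphi)+C\|\varphi\|_0. \tag{13}$$

PROOF. Since $D$ is Lipschitz, there are a finite open cover $\{U_j\}$ of $\bar D$, vectors $v_j$ and a number $\delta_0$ such that
$$B(x+\delta v_j,3\delta)\subset D\qquad\forall\,x\in\bar D\cap U_j,\ 0<\delta\le\delta_0.$$
Choose $\chi_j\in C_c^\infty(U_j)$ with $\sum\chi_j^2\le1$ everywhere and with equality near $\bar D$. Fix a smooth probability density $\psi$ supported in the unit ball. Let $T_j$ be convolution with $\delta^{-d}\psi(x/\delta-v_j)$, and define
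$$S_\delta=I+\sum_j\chi_j(T_j-I)\chi_j=\Big(1-\sum_j\chi_j^2\Big)+\sum_j\chi_jT_j\chi_j.$$
Each $T_j$ is a contraction of $L^2$. By the second expression and the Cauchy–Schwarz inequality, so is $S_\delta$. Moreover, $T_j-I$ and $S_\delta-I$ have norm at most $C\delta$ from $H^t$ to $H^{t-1}$. For $\nu\in\mathcal H(\bar D)$ we have
$$S_\delta\nu\in C_c^\infty(D_\delta),\qquad\|S_\delta\nu\|_0\le C\delta^{-s}\|\nu\|. \tag{14}$$

Let $W=\operatorname{Op}(f^{1/2})$. It commutes with $T_j$. By Lemma A.1, $W\chi_jW^{-1}=\chi_j+R_j$, where $R_j$ is bounded from $H^t$ to $H^{t+1}$ for each $t$. Thus
$$WS_\delta W^{-1}-S_\delta=\sum_j\big\{R_j(T_j-I)(\chi_j+R_j)+\chi_j(T_j-I)R_j\big\}$$
has norm at most $C\delta$ on $L^2$. It follows that
$$\|S_\delta\nu\|\le(1+C\delta)\|\nu\|\qquad\forall\,\nu\in H^{-s}.$$

Put $\mu_\delta=S_\delta\mu$. Since $\mu-\mu_\delta$ lies in $\mathcal H(\bar D)$, it is orthogonal to $\varphi-\mu$. Therefore
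$$\begin{aligned}\|\mu-\mu_\delta\|^2&=\|\mu_\delta\|^2-\|\mu\|^2+2(\varphi,\mu-\mu_\delta)\\&\le C\delta\|\mu\|^2+C\|\varphi\|_{1-s}\|\mu-\mu_\delta\|_{-1-s}\le C\delta N(\varphi)^2,\end{aligned}$$
where we used $\|\mu\|\le\|\varphi\|$. This is (11).

For $\delta>\delta_0/2$, (12) follows from (14). For $\delta\le\delta_0/2$, (11) and (14) give
$$\|\mu_\delta\|_0\le\|S_\delta(\mu-\mu_{2\delta})\|_0+\|S_\delta\mu_{2\delta}\|_0\le C\delta^{1/2-s}N(\varphi)+\|\mu_{2\delta}\|_0.$$
As $s>1/2$, iteration produces a convergent geometric series. This proves (12).

For (13) it suffices to consider $\rho\le\delta_0$. Let $m_\rho$ be as in Lemma A.3. The function $K(\mu-\varphi)$ vanishes on $\bar D$, so $\mu-\varphi=\operatorname{Op}(m_\rho)(\mu-\varphi)$ on $D_\rho$. Consequently,
$$\|\mu\|_{L^2(D_\rho)}\le C\rho^{-s}\|\mu-\mu_\rho\|+C\|\mu_\rho\|_0+C\|\varphi\|_0\le C\rho^{1/2-s}N(\varphi)+C\|\varphi\|_0.$$
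The operator $S_\delta$ moves supports by at most $C_2\delta$, where $C_2=1+\max|v_j|$. If $\rho\ge2C_2\delta$, it follows that $\|\mu_\delta\|_{L^2(D_\rho)}\le\|\mu\|_{L^2(D_{\rho/2})}$, and (13) holds. If $\rho<2C_2\delta$, then (13) follows from (12). □

THEOREM 2. *For every design with $h\le1/2$ and every $R\ge1$,*
$$\Theta_R(X,\bar D)\le ChR.$$
*Consequently, $a(X,\bar D)\le C\Phi_1(h,\gamma)$ and $b(X,\bar D)\le C\Phi_1(h,2\gamma)$.*

PROOF. Let $e\in\mathcal H(\bar D)$ be a kriging error and put $u=Ke$. Then $u$ vanishes on $X$ and $\|u\|_s\le C\|e\|$. In the notation of Proposition 2,
$$(e,\varphi)=(e,\mu)=(e,\mu-\mu_\delta)+\int_{D_\delta}u\,\mu_\delta. \tag{15}$$
Take $\delta=C_1h$, with $C_1$ as in Lemma A.2. We may suppose that $\delta\le\delta_0$. That lemma gives $\|u\|_{L^2(D_\delta)}\le Ch^s\|e\|$. By (11), (12) and (15),
$$|(e,\varphi)|\le Ch^{1/2}N(\varphi)\|e\|.$$
For the function in (8), $N(\varphi)\le CR^{1/2}\|\varphi\|$. Hence $\|\varphi\|^2\le ChR\|e\|^2$. The remaining assertions follow from (4) and Proposition 1. □

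**5. Lower bounds.** This section shows that the exponents $2s$ and $1$ in Theorems 1 and 2 cannot be increased. We start from the following inequality.

PROPOSITION 3. *Let $\mu\in\mathcal H(F)$. Suppose that $w\in H^{s+t/2}$ equals $K\mu$ on $\bar D$, that $u\in H^s$ vanishes on $X$, and that $\mu(u)\neq0$. Then*
$$\Lambda_t(X,F)\ge\frac{c\,\mu(u)^2}{\|u\|_s^2\,\|w\|_{s+t/2}^2}.$$

PROOF. Let $e=\mu-P_X\mu$. Then $|\mu(u)|=|e(u)|\le C\|e\|\|u\|_s$. Also,
$$\|e\|^2=(e,\mu)=e(w)\le\|e\|_{-s-t/2}\|w\|_{s+t/2}.$$
Together these bound $\|e\|_{-s-t/2}/\|e\|$ from below as required. □

The results on the edge effect use the condition below. Its geometric part holds for every Lipschitz polytope and every smooth domain.

CONDITION S. The dimension is $d\ge2$, the density $f$ is given by (2), and $\partial D$ is $C^\infty$ near at least one of its points.

THEOREM 3. *Let $t>0$ and let $X$ be any design with at most $n$ points.*

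(i) *If $F$ has nonempty interior, then $\Lambda_t(X,F)\ge cn^{-\min(t,2s)/d}$.*

(ii) *Under Condition S, $\Lambda_t(X,\bar D)\ge cn^{-1/(d-1)}$.*

(iii) *Under Condition S, quasi-uniform designs satisfy $\Lambda_t(X,\bar D)\ge ch^{\min(t,1)}$.*

PROOF. Fix a smooth function $\chi$ supported in $F$ and equal to $1$ on a cube of side at most $1$. Divide that cube into at least $2n$ congruent cubes of side $r\asymp n^{-1/d}$. At least half of them have no design point in their interior. Let $\xi\ge0$ be a fixed nonzero smooth bump supported in the open unit cube.

First let $u$ be the sum of rescaled copies of $\xi$, one in each empty cube, and take $\mu=\chi$ and $w=K\chi$. Then $\mu(u)\ge c$. We have $\|u\|_m\le Cr^{-m}$ for integers $m\ge0$, and hence for $m=s$ by interpolation. Proposition 3 gives $\Lambda_t\ge cr^{2s}$.

Next suppose that $t\le2s$. Let $\mu=u$ be a rescaled copy of $(-\nabla^2)^m\xi$ in a single empty cube, where $2m\ge s$, and let $w=K\mu$. Scaling the Fourier transform shows that $\|u\|_l\le Cr^{d/2-l}$ for $|l|\le s$. Since $\mu(u)\asymp r^d$, Proposition 3 gives
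$$\Lambda_t\ge\frac{cr^{2d}}{r^{d-2s}\,r^{d+2s-t}}=cr^t.$$
This proves (i).

For (ii) and (iii) we show that, for some $c_0>0$,
$$0<\delta\le c_0\ \text{ and }\ \#(X\setminus D_\delta)\le c_0\delta^{1-d}\quad\Longrightarrow\quad\Lambda_t(X,\bar D)\ge c\delta. \tag{16}$$
Take the coordinates $y=(y',y_d)$, the cube $Q$, the distribution $\mu$ and the function $\zeta$ from Lemma A.4. For small $\delta$, the cube $Q$ contains at least $c\delta^{1-d}$ cells $\delta(j+[0,1)^{d-1})$, $j\in\mathbb Z^{d-1}$. Call a cell *empty* if no design point has $y'$ in that cell and $|y_d|<\delta$. Any such design point lies within $\delta$ of $\partial D$. Thus, if $c_0$ is small, at least half of the cells are empty.

With a nonzero $\xi\ge0$ in $C_c^\infty((0,1)^{d-1})$, put
$$u=\zeta(y_d/\delta)\sum_{j\ \mathrm{empty}}\xi(y'/\delta-j).$$
Then $u$ vanishes on $X$. Its support has volume at most $C\delta$, so $\|u\|_s\le C\delta^{1/2-s}$ by interpolation between integer orders. Lemma A.4 gives $|\mu(u)|\ge c\delta^{1-s}$. It also supplies a function $w$ that does not depend on $X$ or $\delta$. Proposition 3 now yields (16).

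Taking $\delta=cn^{-1/(d-1)}$ in (16) proves (ii). For quasi-uniform designs, a comparison of volumes gives $\#(X\setminus D_h)\le Ch^{1-d}$. As $d\ge2$, we may apply (16) with $\delta$ a small multiple of $h$. Together with (i), this proves (iii). □

By Proposition 1, under (5) these are also lower bounds for $a$. They match Theorems 1 and 2 for quasi-uniform designs, apart from the logarithm at the critical value of $\gamma$. The next theorem shows that the edge effect is present in the predictor itself, and not only in its reported variance.

THEOREM 4. *Assume Condition S, $f_0=f$ and $\gamma>1$. Suppose that $f_1-f_0$ does not change sign and is not zero almost everywhere. Then for quasi-uniform designs, $b(X,\bar D)\asymp h$ as $h\to0$.*

PROOF. The upper bound is in Theorem 2. Suppose that the lower bound fails. Then there are quasi-uniform designs $X_k$ with $h_k\to0$ and $b(X_k,\bar D)/h_k\to0$.

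By Theorem 3 there are kriging errors $e^{(k)}$ with $\|e^{(k)}\|=1$ such that $\nu_k=h_k^{-1/2}e^{(k)}$ satisfies $\|\nu_k\|_{-s-\gamma/2}\ge c$. Fix $t\in(1,\gamma)$. By Theorem 2 and (4), the $\nu_k$ are bounded in $H^{-s-t/2}$. They are all supported in $\bar D$. By Rellich's theorem we may therefore assume that $\nu_k\to\nu\ne0$ in $H^{-s-\gamma/2}$. Define
$$u_k(x)=\int e^{i\omega\cdot x}\hat\nu_k(f_1-f_0)\,d\omega,$$
and define $u$ from $\nu$ in the same way. Then $u_k\to u$ in $H^{s+\gamma/2}$, and hence uniformly.

Let $e^{(k)}+\Delta_k$ be the error under $f_1$ for the predictand $e^{(k)}$. Then $\|\Delta_k\|^2\le b(X_k,\bar D)$. For $x\in X_k$,
$$|u_k(x)|=h_k^{-1/2}|(e^{(k)},\delta_x)_{f_1}|=h_k^{-1/2}|(\Delta_k,\delta_x)_{f_1}|\le C\{b(X_k,\bar D)/h_k\}^{1/2}.$$
The right-hand side tends to $0$ and the designs become dense. Thus $u=0$ on $\bar D$, and so $\nu_k(u)=0$ for every $k$. In the limit,
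$$\int|\hat\nu|^2(f_1-f_0)\,d\omega=0.$$
But $\hat\nu$ is real analytic and not identically zero, so it is nonzero almost everywhere. This contradicts the assumption on $f_1-f_0$. □

**6. Optimal designs.** Parts (ii) and (iii) of Theorem 3 leave room for designs that put more points near $\partial D$. We now construct designs that attain the lower bounds in parts (i) and (ii).

THEOREM 5. *For each $n\ge2$ there is a design $X_n$ of at most $n$ points, depending only on $n$, $D$ and $s$, such that for every $t>0$,*
$$\Lambda_t(X_n,\bar D)\le\begin{cases}C\,\Phi_{2s}(1/n,t),&\text{if }d=1,\\ Cn^{-\min\{t/d,\,1/(d-1)\}},&\text{if }d\ge2.\end{cases}$$
*In particular, under Condition S and (5),*
$$\inf_{\#X\le n}a(X,\bar D)\asymp n^{-\min\{\gamma/d,\,1/(d-1)\}}.$$

PROOF. It suffices to treat large $n$. Let $r>0$ be small. If $d\ge2$, take
$$\delta=r^{d/(d-1)},\qquad\frac1d<\kappa<1-\frac1{2s},\qquad0<\varepsilon<\frac1d.$$
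Such a $\kappa$ exists because $2s>d\ge2$. If $d=1$, take $\delta=r^{2s}$, $\kappa=1$ and $1-1/(2s)<\varepsilon<1$. For the integers $k\ge0$ with $\rho_k=2^k\delta\le\operatorname{diam}D$, put
$$\ell_k=\min(2^{k\kappa}\delta,\ r\rho_k^\varepsilon)\le\rho_k.$$
With $c_*$ as in Lemma A.2, define
$$X=\bigcup_k\Big\{(c_*\ell_k/\sqrt d)\,\mathbb Z^d\cap(D\setminus D_{3\rho_k})\Big\}.$$
For bounded $\rho$, the $\rho$-neighborhood of $\partial D$ has volume at most $C\rho$. Hence
$$\#X\le C\sum_k\rho_k\ell_k^{-d}\le C\delta^{1-d}\sum_k2^{k(1-\kappa d)}+Cr^{-d}\sum_k\rho_k^{1-\varepsilon d}\le Cr^{-d}.$$
When $d=1$, the first of the two sums is $O(\log(1/r))$. We can therefore choose $r\asymp n^{-1/d}$ so that $\#X\le n$.

Summing geometric series also gives
$$\sum_k\ell_k^s\le Cr^s,\qquad\sum_k\ell_k^s\rho_k^{1/2-s}\le C\delta^{1/2}. \tag{17}$$
For the second inequality, use $\ell_k\le2^{k\kappa}\delta$ if $d\ge2$, and $\ell_k\le r\rho_k^\varepsilon$ if $d=1$.

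Let $e$ be a kriging error and $u=Ke$. The layers $A_k=D_{\rho_k}\setminus D_{2\rho_k}$ cover $D_\delta$. Tile $\mathbb R^d$ by cubes of diameter $\ell_k$. The cubes that meet $A_k$ lie in $D\setminus D_{3\rho_k}$, so Lemma A.2 gives $\|u\|_{L^2(A_k)}\le C\ell_k^s\|e\|$. From (11), (13), (15) and (17),
$$|(e,\varphi)|\le C\big\{\delta^{1/2}N(\varphi)+r^s\|\varphi\|_0\big\}\|e\|.$$
By (8) and (4), we conclude that
$$\Theta_R\le C\{\delta R+(rR)^{2s}\},\qquad\Lambda_t\le C\{\Phi_1(\delta,t)+\Phi_{2s}(r,t)\}.$$

If $d=1$, then $\delta R\le(rR)^{2s}$, and the stated bound follows. If $d\ge2$, then $1<d/(d-1)<2s$. Both terms in the bound for $\Lambda_t$ are then at most $Cr^{\min\{t,\,d/(d-1)\}}$. The last assertion follows from Proposition 1 and Theorem 3. □

**7. The Matérn range.** Let $f_0=f$ and $f_1$ be given by (2), with the same $\sigma$ and $s$ and with $\theta_0\ne\theta_1$. Then (3) and (5) hold with $\gamma=2$. Under Condition S, Theorems 1–5 give the following rates. In the first row, $F$ is a compact subset of $D$ with nonempty interior.

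| Design | Predictands on | $a$ | $b$ |
|---|---|---|---|
| quasi-uniform | $F$ | $\asymp n^{-2/d}$ | $O(\Phi_{2s}(n^{-1/d},4))$ |
| quasi-uniform | $\bar D$ | $\asymp n^{-1/d}$ | $\asymp n^{-1/d}$ |
| $X_n$ of Theorem 5 | $\bar D$ | $\asymp n^{-1/(d-1)}$, best possible | $O(n^{-1/(d-1)})$ |

In practice the range is estimated from the same data that are used for prediction. Putter and Young [10] studied when such plug-in predictors are asymptotically optimal. The next theorem gives a rate and does not require the estimator to be consistent. Let $\hat Y_\theta$ be the kriging predictor of $Y$ under (2). It does not depend on $\sigma$.

THEOREM 6. *Let $Z$ be Gaussian with spectral density $f$ given by (2) with $\theta=\theta_0$. Let $I\subset(0,\infty)$ be a compact interval containing $\theta_0$, and let $\hat\theta$ be any $I$-valued measurable function of $\{Z(x):x\in X\}$. Then for every predictand $Y$ on $F$,*
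$$E(Y-\hat Y_{\hat\theta})^2\le\{1+C\Lambda_4(X,F)\}\,E(Y-\hat Y_{\theta_0})^2.$$
*In particular, the factor in braces is $1+O(h)$ for arbitrary designs. For the designs of Theorem 5 with $d\ge2$, it is $1+O(n^{-1/(d-1)})$.*

PROOF. The error $e=Y-\hat Y_{\theta_0}$ is independent of the observations. Thus the excess mean squared error equals $E(\hat Y_{\hat\theta}-\hat Y_{\theta_0})^2$.

The kriging weights are smooth in $\theta$, and the $\theta$-derivative of (2) is bounded by $C\langle\omega\rangle^{-2}f$ on $I$. Write $e_\theta=Y-\hat Y_\theta$. From (6) and then (7),
$$\{E(\partial_\theta\hat Y_\theta)^2\}^{1/2}\le C\|e_\theta\|_{-s-2}\le C\|e\|_{-s-2}.$$
Since $|\hat Y_{\hat\theta}-\hat Y_{\theta_0}|\le\int_I|\partial_\theta\hat Y_\theta|\,d\theta$, Minkowski's inequality bounds the excess by $C\|e\|_{-s-2}^2\le C\Lambda_4\|e\|^2$. □

## APPENDIX A

The first lemma lists standard facts of the pseudodifferential calculus; see [14], Chapter VI. By (1), it applies to each real power $m=f^p$, with $l=-2sp$.

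LEMMA A.1. *Suppose that $|\partial^\beta m(\omega)|\le C_\beta\langle\omega\rangle^{l-|\beta|}$ for all $\beta$, and put $T=\operatorname{Op}(m)$. Let $\chi,\tilde\chi\in C_c^\infty(\mathbb R^d)$ with $\tilde\chi=1$ near $\operatorname{supp}\chi$, and let $t,t'\in\mathbb R$.*

(i) *Multiplication by $\chi$ is bounded on $H^t$. The commutators $[\chi,T]$ and $[\chi,[\chi,T]]$ are bounded from $H^t$ to $H^{t-l+1}$ and $H^{t-l+2}$, respectively.*

(ii) *The operators $\chi T(1-\tilde\chi)$ and $(1-\tilde\chi)T\chi$ are bounded from $H^t$ to $H^{t'}$.*

(iii) *If $l>0$, the inverse Fourier transform $\lambda$ of $m$ is smooth away from $0$, and $|\partial^\beta\lambda(x)|\le C_\beta|x|^{-d-l-|\beta|}$.*

The second lemma is a local form of the known inequality for Sobolev functions with scattered zeros [8]. All cubes have sides parallel to the axes.

LEMMA A.2. *There are constants $c_*,C_1>0$ such that the following statements hold whenever $u\in H^s$ vanishes on $X$.*

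(i) *Let $G$ be a union of nonoverlapping cubes of side $r$. If every closed subcube of side $c_*r$ of each of them meets $X$, then $\|u\|_{L^2(G)}\le Cr^s\|u\|_s$.*

(ii) *We have $\|u\|_{L^2(D_{C_1h})}\le Ch^s\|u\|_s$.*

PROOF. Let $|u|_{s,Q}$ be the Sobolev–Slobodeckij seminorm of order $s$ on a cube $Q$, and first let $Q$ have side $1$. By the Bramble–Hilbert lemma (see [2] for fractional $s$) and the Sobolev embedding, there is a polynomial $p$ of degree less than $s$ with
$$\sup_Q|u-p|\le C|u|_{s,Q}.$$
Such polynomials satisfy $\sup_Q|\nabla p|\le C\sup_Q|p|$. Hence, if $c_*$ is small,
$$\sup_Q|p|\le2\max_{X\cap Q}|p|\le2\sup_Q|u-p|.$$
It follows that $\|u\|_{L^2(Q)}\le C|u|_{s,Q}$. For a cube of side $r$, scaling gives $\|u\|_{L^2(Q)}\le Cr^s|u|_{s,Q}$. Since $\sum_Q|u|_{s,Q}^2\le C\|u\|_s^2$, we obtain (i).

For (ii), tile $\mathbb R^d$ by cubes of side $2h/c_*$ and apply (i) to those contained in $D$. They cover $D_{C_1h}$ when $C_1=2\sqrt d/c_*$. □

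LEMMA A.3. *For $0<\rho\le1$ there is a function $m_\rho$ with $|m_\rho(\omega)|\le C\langle\rho\omega\rangle^{-s}$ and the following property. If $\nu\in H^{-s}$ and $K\nu=0$ on $D$, then $\nu=\operatorname{Op}(m_\rho)\nu$ on $D_\rho$.*

PROOF. Let $\hat\lambda=1/f$. Choose even functions $\eta,\psi\in C_c^\infty(B(0,1/2))$ such that $\eta=1$ near $0$, $\int\psi=1$, and the moments of $\psi$ of orders $1,\dots,\lceil2s\rceil$ vanish.

Put $\lambda_\rho=(1-\eta(\cdot/\rho))\lambda$. By Lemma A.1(iii), $\|\partial^\beta\lambda_\rho\|_{L^1}\le C_\beta\rho^{-2s-|\beta|}$. Hence $|\hat\lambda_\rho(\omega)|\le C\rho^{-2s}\langle\rho\omega\rangle^{-s}$. Define
$$m_\rho(\omega)=\hat\psi(\rho\omega)+f(\omega)\hat\lambda_\rho(\omega)\{1-\hat\psi(\rho\omega)\}.$$
The bound for $m_\rho$ follows from $|1-\hat\psi(\rho\omega)|\le C|\rho\omega|^{2s}$. Moreover,
$$1-m_\rho=f\cdot(1/f-\hat\lambda_\rho)\{1-\hat\psi(\rho\,\cdot)\}.$$
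The product of the last two factors is the Fourier transform of a distribution supported in $B(0,\rho)$. Thus $\nu-\operatorname{Op}(m_\rho)\nu$ is the convolution of $K\nu$ with such a distribution, and it vanishes on $D_\rho$. □

For the last lemma, assume Condition S. After a rigid motion, there are a neighborhood $V$ of $0\in\partial D$ and a function $p\in C_c^\infty(\mathbb R^{d-1})$ such that $D\cap V=\{x\in V:x_d>p(x')\}$. We use the volume-preserving coordinates
$$y'=x',\qquad y_d=x_d-p(x').$$
Part (ii) below is an instance of Hörmander's transmission property (see Grubb [3]). We include a direct proof.

LEMMA A.4. *There are a cube $Q\subset\mathbb R^{d-1}$ centered at $0$, a function $\zeta\in C_c^\infty(-1,1)$ and a distribution $\mu\in\mathcal H(\bar D)$ with the following properties.*

(i) *For all small $\delta$ and all $v\in C_c^\infty(Q)$,*
$$\big|\mu\big(v(y')\zeta(y_d/\delta)\big)\big|\ge c\,\delta^{1-s}\Big|\int v\Big|.$$

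(ii) *For every $t>0$, some $w\in H^{s+t/2}$ equals $K\mu$ on $\bar D$.*

PROOF. For $l>0$, the function $(1+i\tau)^{-l}$ is the Fourier transform of $z_+^{l-1}e^{-z}/\Gamma(l)$. Apply a power of $1+\partial_z$ to such a function. This shows that the distribution $k$ on $\mathbb R$ with
$$\hat k(\tau)=(1+i\tau)^{s-1}$$
is real and supported in $[0,\infty)$. Away from $0$ it is smooth, and it decays exponentially together with its derivatives.

Choose cutoffs $\chi(y')$ and $\eta(y_d)$, each equal to $1$ near $0$, whose product has compact support in $V$. Let $Q$ be a cube centered at $0$ on which $\chi=1$. Put
$$\mu=\chi(y')\eta(y_d)k(y_d),\qquad\tilde\mu=\chi(y')k(y_d).$$
Their difference is a Schwartz function. Writing $\omega=(\omega',\tau)$, the Fourier transform of $\tilde\mu$ in the variable $x$ is
$$\hat k(\tau)\int\chi(z')e^{-i\omega'\cdot z'-i\tau p(z')}\,dz'. \tag{18}$$
Plancherel's theorem in $\omega'$ gives $\|\tilde\mu\|_{-s}^2\le C\int\langle\tau\rangle^{-2}d\tau<\infty$. Mollifying $\mu$ in the variable $x_d$, with kernels supported in $(0,\infty)$, gives functions in $C_c^\infty(D)$ that converge to $\mu$ in $H^{-s}$. Hence $\mu\in\mathcal H(\bar D)$.

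By dominated convergence, as $\delta\to0$,
$$\delta^{s-1}k(\zeta(\cdot/\delta))=\frac1{2\pi}\int(\delta+i\tau)^{s-1}\overline{\hat\zeta(\tau)}\,d\tau\to k_0(\zeta),$$
where $\hat k_0=(i\tau)^{s-1}$. The distribution $k_0$ is nonzero and homogeneous. We can therefore choose $\zeta\in C_c^\infty(-1,1)$ with $k_0(\zeta)\ne0$. This proves (i).

For (ii), write $p(y')-p(z')=G(y',z')\cdot(y'-z')$, where
$$G(y',z')=\int_0^1\nabla p(z'+r(y'-z'))\,dr.$$
Use (18) and shift the variable $\omega'$ by $\tau G$. This gives
$$K\tilde\mu=\int e^{i\tau y_d}\,\hat k(\tau)\,J(y',\tau)\,d\tau,$$
where
$$J(y',\tau)=\iint e^{i\omega'\cdot(y'-z')}f(\omega'-\tau G,\tau)\,\chi(z')\,dz'\,d\omega'.$$
For $|\tau|\ge1$ and $\epsilon=1/\tau$, (2) gives
$$|\tau|^{2s}f(\omega'-\tau G,\tau)=\sigma\big(1+\theta^2\epsilon^2+|\epsilon\omega'-G|^2\big)^{-s}.$$
The right-hand side is smooth for $\epsilon\in[-1,1]$. Each of its derivatives of order $j$ in $\epsilon$, and of any order in $(y',z')$, is $O(\langle\omega'\rangle^j)$. Integration by parts in $z'$ shows that the inner integral, and all its derivatives in $(y',\epsilon)$, decay faster than any power of $|\omega'|$. Hence $|\tau|^{2s}J$ is a smooth function of $(y',\epsilon)\in\mathbb R^{d-1}\times[-1,1]$. The same integration by parts shows that $J$ and its $y'$-derivatives are bounded for $|\tau|\le1$.

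It follows that
$$(1-i\tau)^s\,\hat k(\tau)J=(1+\epsilon^2)^s\,\frac{\epsilon}{\epsilon+i}\,|\tau|^{2s}J$$
is smooth in $(y',\epsilon)$ and vanishes at $\epsilon=0$. Its Taylor expansion can be rearranged in powers of $(1-i\tau)^{-1}=\epsilon/(\epsilon-i)$. Thus, for every integer $m\ge1$, there are smooth functions $c_j$ such that
$$\hat k(\tau)J(y',\tau)=\sum_{j=1}^mc_j(y')(1-i\tau)^{-s-j}+O(\langle\tau\rangle^{-s-m-1}).$$
The remainder estimate holds for all $y'$-derivatives as well, locally uniformly in $y'$.

Each term of the sum is the Fourier transform in $y_d$ of a continuous function that vanishes for $y_d\ge0$. The remainder is the transform of a $C^m$ function. Hence $K\mu$ agrees on $\bar D\cap V$ with a real function $w_m\in C^m(V)$.

Take $\chi_1\in C_c^\infty(V)$ equal to $1$ near $\operatorname{supp}\mu$. By Lemma A.1(ii), $(1-\chi_1)K\mu$ lies in every Sobolev space. For $m\ge s+t/2$, the function $w=\chi_1w_m+(1-\chi_1)K\mu$ has the required properties. □

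## REFERENCES

[1] Borthagaray, J. P. and Nochetto, R. H. (2023). Besov regularity for the Dirichlet integral fractional Laplacian in Lipschitz domains. *J. Funct. Anal.* **284** 109829.

[2] Dupont, T. and Scott, R. (1980). Polynomial approximation of functions in Sobolev spaces. *Math. Comp.* **34** 441–463.

[3] Grubb, G. (2015). Fractional Laplacians on domains, a development of Hörmander's theory of μ-transmission pseudodifferential operators. *Adv. Math.* **268** 478–528.

[4] Johnson, M. J. (1998). A bound on the approximation order of surface splines. *Constr. Approx.* **14** 429–438.

[5] Karvonen, T., Santin, G. and Wenzel, T. (2025). General superconvergence for kernel-based approximation. arXiv:2505.11435.

[6] Kirchner, K. and Bolin, D. (2022). Necessary and sufficient conditions for asymptotically optimal linear prediction of random fields on compact metric spaces. *Ann. Statist.* **50** 1038–1065.

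[7] Li, C. (2022). Bayesian fixed-domain asymptotics for covariance parameters in a Gaussian process model. *Ann. Statist.* **50** 3334–3363.

[8] Narcowich, F. J., Ward, J. D. and Wendland, H. (2005). Sobolev bounds on functions with scattered zeros, with applications to radial basis function surface fitting. *Math. Comp.* **74** 743–763.

[9] Nitsche, J. A. and Schatz, A. H. (1974). Interior estimates for Ritz–Galerkin methods. *Math. Comp.* **28** 937–958.

[10] Putter, H. and Young, G. A. (2001). On the effect of covariance function estimation on the accuracy of kriging predictors. *Bernoulli* **7** 421–438.

[11] Rieger, C. and Zwicknagl, B. (2014). Improved exponential convergence rates by oversampling near the boundary. *Constr. Approx.* **39** 323–341.

[12] Savaré, G. (1998). Regularity results for elliptic equations in Lipschitz domains. *J. Funct. Anal.* **152** 176–201.

[13] Schaback, R. (2018). Superconvergence of kernel-based interpolation. *J. Approx. Theory* **235** 1–19.

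[14] Stein, E. M. (1993). *Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals*. Princeton Univ. Press.

[15] Stein, M. L. (1988). Asymptotically efficient prediction of a random field with a misspecified covariance function. *Ann. Statist.* **16** 55–63.

[16] Stein, M. L. (1990). Uniform asymptotic optimality of linear predictions of a random field using an incorrect second-order structure. *Ann. Statist.* **18** 850–872.

[17] Stein, M. L. (1990). Bounds on the efficiency of linear predictions using an incorrect covariance function. *Ann. Statist.* **18** 1116–1138.

[18] Stein, M. L. (1993). A simple condition for asymptotic optimality of linear predictions of random fields. *Statist. Probab. Lett.* **17** 399–404.

[19] Stein, M. L. (1999). Predicting random fields with increasing dense observations. *Ann. Appl. Probab.* **9** 242–273.

[20] Stein, M. L. (1999). *Interpolation of Spatial Data: Some Theory for Kriging*. Springer, New York.

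[21] Tuo, R. and Wang, W. (2020). Kriging prediction with isotropic Matérn correlations: Robustness and experimental designs. *J. Mach. Learn. Res.* **21**. arXiv:1911.05570.

[22] Wang, W., Tuo, R. and Wu, C. F. J. (2020). On prediction properties of kriging: Uniform error bounds and robustness. *J. Amer. Statist. Assoc.* **115** 920–930.
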